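# A short proof of the height bound for Siegel sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let 𝔖 be a Siegel set in a reductive group G over ℚ. Orr bounded the height of a rational element γ with γ𝔖 ∩ 𝔖 ≠ ∅ in terms of its determinant and denominator. We give a short proof that treats all reductive groups at once. One matrix identity shows that the entries of γ⁻¹ are bounded linearly in the denominator of γ, and Cramer's rule then gives Orr's bound with the same exponents. We also correct the wording of the theorem. In an arbitrary basis, "denominator" must mean the common denominator of the entries. With the largest denominator, the bound holds in a basis adapted to 𝔖 but fails in general.

## 1. Introduction

For a real matrix $x$, let $\|x\|$ be the largest absolute value of an entry. For a rational matrix $x$ with entries in lowest terms, the height $\mathrm H(x)$ is the largest absolute value of a numerator or denominator.

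Let $G$ be a reductive $\mathbb Q$-group, $\mathfrak S\subset G(\mathbb R)$ a Siegel set (see §2), and $\rho\colon G\to\mathrm{GL}_n$ a faithful representation over $\mathbb Q$. For $\gamma\in G(\mathbb Q)$ put

- $N=|\det\rho(\gamma)|$,
- $D=$ the largest denominator of an entry of $\rho(\gamma)$,
- $L=$ the least common denominator of the entries of $\rho(\gamma)$.

The notation $X\ll Y$ means $X\le CY$ with $C$ depending only on $G,\mathfrak S,\rho$.

### Known results

The set $\mathfrak S\mathfrak S^{-1}\cap G(\mathbb Q)$ has only finitely many elements with given determinant and denominators. This is due to Siegel [Si] for $\mathrm{GL}_n$, and the general case is in Borel [Bo, Corollaire 15.3]. For integral $2\times2$ matrices, Habegger and Pila [HP, Lemma 5.2] obtained a height bound $O(N^{10})$. Orr's theorem [O, Theorem 1.1] is the bound

$$\mathrm H(\rho(\gamma))\le\max(CND^n,\,D)\qquad\text{for }\gamma\in\mathfrak S\mathfrak S^{-1}\cap G(\mathbb Q).\tag{1}$$

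In related work, Calderón [Ca, Appendix E] bounds integral matrices relating reduced quadratic forms, and Richard and Yafaev [RY, Theorem 5.16] compare heights on Siegel sets in certain homogeneous spaces.

To my knowledge, Orr's is the only existing proof for general $G$ with these exponents. It has two parts.

1. For standard Siegel sets in $\mathrm{GL}_n$, seven lemmas analyse the finest block triangular form of $\gamma$ and chains of leading entries within its blocks [O, §3].
2. The general case is reduced to this one by a second theorem: a Siegel set of a subgroup lies in finitely many rational translates of a Siegel set of the ambient group [O, Theorem 1.2 and §4]. Its proof constructs parabolic subgroups and Weyl group representatives, and was corrected by Orr and Schnell [OS].

### The theorem

A Siegel set comes with a parabolic subgroup $P$ and a torus $S\subset P$. Call $\rho$ **adapted** to $\mathfrak S$ if it maps some $P(\mathbb R)$-conjugate of $S$ into the diagonal matrices. The identity representation of $\mathrm{GL}_n$ is adapted to the standard Siegel sets. Every $\rho$ becomes adapted after a rational change of basis, because some $P(\mathbb R)$-conjugate of $S$ is $\mathbb Q$-split.

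**Theorem 1.** *There is a constant $C=C(G,\mathfrak S,\rho)$ such that the following hold for all $\gamma\in\mathfrak S\mathfrak S^{-1}\cap G(\mathbb Q)$.*

*(a) For every $\rho$, we have $\|\rho(\gamma)^{-1}\|\le CL$ and*
$$\mathrm H(\rho(\gamma))\le\max(CNL^{n-1}D,\,D)\le\max(CNL^n,\,L).$$

*(b) If $\rho$ is adapted, we have $\|\rho(\gamma)^{-1}\|\le CD$ and*
$$\mathrm H(\rho(\gamma))\le\max(CND^n,\,D).$$

*(c) For every $\rho$, we have $\mathrm H(\rho(\gamma))\le\max(CND^{n^2+1},\,D)$.*

**Relation to the printed statement.** Orr states (1) with the largest denominator $D$ and with $\rho$ arbitrary. In that literal form it is false, and §5 gives a $2\times2$ counterexample. The discrepancy arises in the reduction to standard Siegel sets [O, §3.6], which multiplies $\gamma$ by fixed rational matrices. This changes $L$ by a bounded factor, but can change $D$ by an unbounded one.

Part (a) is Orr's theorem, for all $G$, $\mathfrak S$ and $\rho$, with this necessary correction. Part (b) is (1) verbatim, for all $G$ and $\mathfrak S$, in an adapted basis. Part (c) is a valid bound in terms of $D$ in an arbitrary basis, and its exponent is optimal for $n=2$.

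### What is new

The main contribution is the proof. Both parts of Orr's argument are replaced by the computation in §3, which takes place directly in $G$. Its only input is the pair of standard facts in Lemma 2, whose proofs we include. No result of [O] is used. In particular, the theorem on subgroups is not needed, and we do not reprove it.

The bounds for $\rho(\gamma)^{-1}$, which do not involve the determinant, are stronger than the height bounds and do not appear in [O]. Neither do part (c) and the examples in §5.

## 2. Siegel sets

We follow [O, §2.2]. Let $P$ be a minimal parabolic $\mathbb Q$-subgroup of $G$ and $K$ a maximal compact subgroup of $G(\mathbb R)$. Let $\theta$ be the Cartan involution associated with $K$. Thus $\theta$ is an involution of $G_{\mathbb R}$, its fixed group in $G(\mathbb R)$ is $K$, and
$$G_c=\{g\in G(\mathbb C):\theta(\bar g)=g\}$$
is compact.

Let $S\subset P$ be a $\theta$-stable real torus that is $P(\mathbb R)$-conjugate to a maximal $\mathbb Q$-split torus of $P$. Let $\Delta$ be the set of simple roots of $S$ determined by $P$, and for $t>0$ put
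$$A_t=\{a\in S(\mathbb R)^+:\chi(a)\ge t\text{ for all }\chi\in\Delta\}.$$
A **Siegel set** for $(P,S,K)$ is a set
$$\mathfrak S=\Omega A_tK,\qquad \Omega\subset P(\mathbb R)\text{ compact}.$$
Orr requires $\Omega$ to lie in a certain subgroup of $P(\mathbb R)$, so this definition includes his.

We use the usual structure of $P$ [BT, §§4–5]. It is the semidirect product of its unipotent radical $U$ and the centraliser $Z$ of $S$ in $P$. The map $(X,z)\mapsto\exp(X)z$ is a homeomorphism $\operatorname{Lie}U(\mathbb R)\times Z(\mathbb R)\to P(\mathbb R)$. Each weight of $S$ on $\operatorname{Lie}U$ has the form $\prod_{\chi\in\Delta}\chi^{m_\chi}$ with integers $m_\chi\ge0$.

In §§2–4 we identify $G$ with $\rho(G)$. Part (i) of the following lemma is Weyl's unitary trick (compare [Mo]), and part (ii) is essentially [Bo, Lemme 12.2].

**Lemma 2.**

*(i) There is an inner product on $\mathbb R^n$ whose adjoint $x\mapsto x^*$ satisfies $k^*=k^{-1}$ for $k\in K$ and $a^*=a$ for $a\in S(\mathbb R)^+$.*

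*(ii) For any compact $\Omega\subset P(\mathbb R)$ and any $t>0$, the set of matrices $\{a^{-1}\omega a: a\in A_t,\ \omega\in\Omega\}$ is bounded.*

*Proof.* (i) A nonzero element of $\mathfrak s=\operatorname{Lie}S(\mathbb R)$ is diagonalisable over $\mathbb R$. It therefore generates an unbounded one-parameter group and does not lie in $\operatorname{Lie}K$. Since $\theta$ preserves $\mathfrak s$, it acts on $\mathfrak s$ as $-1$. Hence $G_c$ contains $\exp(i\mathfrak s)$ as well as $K$.

Choose a $G_c$-invariant Hermitian inner product on $\mathbb C^n$. Then the elements of $K$ are unitary and those of $\mathfrak s$ are Hermitian. Restrict its real part to $\mathbb R^n$.

(ii) Write $\omega=\exp(X)z$, where $X$ and $z$ range over compact sets. Then $a^{-1}\omega a=\exp(\operatorname{Ad}(a^{-1})X)\,z$. On the weight space of $\prod\chi^{m_\chi}$, the map $\operatorname{Ad}(a^{-1})$ is multiplication by a positive number at most $t^{-\sum m_\chi}$. ∎

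## 3. The key inequality

The next statement involves no arithmetic: $\gamma$ need not be rational.

**Proposition 3.** *Suppose that $\rho$ is adapted. If $\gamma\in\mathfrak S\mathfrak S^{-1}$ and every nonzero entry of $\gamma$ has absolute value at least $\varepsilon>0$, then*
$$\|\gamma^{-1}\|\ll 1/\varepsilon .$$

*Proof.* Fix $p\in P(\mathbb R)$ with $p^{-1}Sp$ diagonal. The set $\mathfrak Sp=(\Omega p)(p^{-1}A_tp)(p^{-1}Kp)$ is a Siegel set for $(P,\,p^{-1}Sp,\,p^{-1}Kp)$. Replacing $\mathfrak S$ by $\mathfrak Sp$ does not change $\mathfrak S\mathfrak S^{-1}$, so we may assume that $S$ is diagonal.

Write
$$\gamma=\nu\,b\,\kappa\,a^{-1}\mu^{-1},\qquad \mu,\nu\in\Omega,\quad a,b\in A_t,\quad\kappa\in K.$$
For $s=1,2$ put
$$\gamma_s=b^{-s}\gamma\,a^s,\qquad \mu_s=a^{-s}\mu\,a^s,\qquad\nu_s=b^{-s}\nu\,b^s.$$
We have $a^s,b^s\in A_{t^s}$. By Lemma 2(ii), applied to $\Omega\cup\Omega^{-1}$, the matrices $\mu_s^{\pm1}$ and $\nu_s^{\pm1}$ are bounded independently of $\gamma$. Substituting the expression for $\gamma$ gives
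$$\gamma_1=\nu_1\,\kappa\,\mu_1^{-1},\qquad\gamma_2=\nu_2\,(b^{-1}\kappa\,a)\,\mu_2^{-1}.\tag{2}$$

The first equation shows that $\|\gamma_1\|\ll1$.

Since $a$ and $b$ are diagonal, $(\gamma_s)_{ij}=\gamma_{ij}\,(a_{jj}/b_{ii})^s$. So $(\gamma_2)_{ij}=0$ when $\gamma_{ij}=0$, and otherwise
$$(\gamma_2)_{ij}=\frac{\big((\gamma_1)_{ij}\big)^2}{\gamma_{ij}}.$$
Hence $\|\gamma_2\|\ll1/\varepsilon$.

Finally, $(b^{-1}\kappa\,a)^*=a\,\kappa^{-1}b^{-1}$ by Lemma 2(i). The second equation in (2) therefore gives
$$\gamma^{-1}=\mu\,(a\,\kappa^{-1}b^{-1})\,\nu^{-1}=\mu\,\big(\nu_2^{-1}\,\gamma_2\,\mu_2\big)^*\,\nu^{-1}.\tag{3}$$
On the right, $*$ is a fixed linear map and every factor other than $\gamma_2$ is bounded. Thus $\|\gamma^{-1}\|\ll\|\gamma_2\|\ll1/\varepsilon$. ∎

The right translation of $\mathfrak S$ and the factorisation of $\gamma$ also occur in [O], and the bound on $\gamma_1$ plays the role of [O, Lemma 3.2]. The new step is to rescale a second time and recognise $\gamma_2$, up to bounded factors, as the adjoint of $\gamma^{-1}$.

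## 4. Proof of Theorem 1

Each numerator of an entry of $\gamma$ has absolute value at most $D\|\gamma\|$, so
$$\mathrm H(\gamma)\le\max(D\|\gamma\|,\,D).\tag{4}$$
Cramer's rule for $\gamma^{-1}$ reads $\gamma=\det(\gamma)\operatorname{adj}(\gamma^{-1})$, so
$$\|\gamma\|\le(n-1)!\;N\,\|\gamma^{-1}\|^{n-1}.\tag{5}$$

**(b)** Nonzero entries of $\gamma$ have absolute value at least $1/D$. Proposition 3 gives $\|\gamma^{-1}\|\ll D$. Now apply (5) and (4).

**(a)** Fix $h\in\mathrm{GL}_n(\mathbb Q)$ such that $h\rho h^{-1}$ is adapted. Fix an integer $c\ge1$ such that $c\,hxh^{-1}$ is integral for every integral matrix $x$. Then $cL\,h\gamma h^{-1}$ is integral, so Proposition 3 applies to $h\gamma h^{-1}$ with $\varepsilon=1/(cL)$. It gives
$$\|\gamma^{-1}\|\ll\|h\gamma^{-1}h^{-1}\|\ll L.$$
Now apply (5) and (4).

**(c)** Let $\Pi\le D^{n^2}$ be the product of the denominators of all the entries of $\gamma$. A cofactor is a signed sum of products of entries in distinct positions. Hence $N\Pi\,\gamma^{-1}=\pm\Pi\operatorname{adj}(\gamma)$ is integral. Since $\gamma^{-1}$ also lies in $\mathfrak S\mathfrak S^{-1}$, Proposition 3 applies to $h\gamma^{-1}h^{-1}$ with $\varepsilon=1/(cN\Pi)$. It gives $\|\gamma\|\ll N\Pi\le ND^{n^2}$. Now apply (4). ∎

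**Remark.** The bound on the inverse can give more than (1). Take $G=\mathrm{GSp}_{2g}$ in its standard representation, and let $\gamma\in\mathfrak S\mathfrak S^{-1}$ be integral with $\gamma^{\mathsf T}J\gamma=\lambda J$. This is the case of polarised isogenies, which motivated [O]. Here $N=|\lambda|^g$ and $\gamma=\lambda J^{-1}(\gamma^{-1})^{\mathsf T}J$. Theorem 1(a) gives $\|\gamma^{-1}\|\ll1$, and therefore
$$\mathrm H(\gamma)\ll|\lambda|=N^{1/g}.$$
The bound (1) gives only $\mathrm H(\gamma)\ll N$.

## 5. The largest denominator in an arbitrary basis

This section is not part of the proof. It shows that the correction to the wording of (1) is necessary.

Let $G=\mathrm{GL}_2$ and let $\mathfrak S=\Omega A_{\sqrt3/2}\,\mathrm O_2(\mathbb R)$ be the standard Siegel set. Here $\Omega$ consists of the upper unitriangular matrices whose corner entry has absolute value at most $1/2$. The set $A_t$ consists of the positive diagonal matrices with $a_{11}/a_{22}\ge t$. Take the faithful representation
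$$\rho(x)=\begin{pmatrix}1&0\\1&1\end{pmatrix}x\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$

**Example 4 (the literal form of (1) fails).** For an integer $m\ge2$, let
$$\gamma=\begin{pmatrix}\frac1{m(m+1)}&\frac1m\\[2pt]0&m\end{pmatrix}
=\begin{pmatrix}1&\frac1{m^2}\\[2pt]0&1\end{pmatrix}\begin{pmatrix}m(m+1)&0\\[2pt]0&\frac1m\end{pmatrix}^{-1}.$$
The factorisation shows that $\gamma\in\mathfrak S\mathfrak S^{-1}$. We compute
$$\rho(\gamma)=\begin{pmatrix}-\frac1{m+1}&\frac1m\\[2pt]-m-\frac1{m+1}&m+\frac1m\end{pmatrix}.$$
So $D=m+1$, $N=1/(m+1)$ and $\mathrm H(\rho(\gamma))=m^2+m+1$. The right side of (1) equals $\max(C,1)\,(m+1)$. For any $C$, the inequality fails when $m$ is large.

**Example 5 (the exponent in Theorem 1(c) is optimal for $n=2$).** For a large integer $m$, define positive rationals
$$p=\frac3{m+1}-\frac1m,\qquad q=\frac3{m+2}+\frac1m,\qquad r=m^2+\frac1m,$$
$$s=\frac1m-\frac3{m+1}+\frac3{m+2}-\frac1{m+3}=\frac{6}{m(m+1)(m+2)(m+3)}.$$
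Put
$$\gamma=\begin{pmatrix}p&-r\\ s&q\end{pmatrix},\qquad a=\begin{pmatrix}\sqrt{rq}&0\\0&\sqrt{ps}\end{pmatrix}.$$
Then $N=pq+rs\sim14/m^2$ as $m\to\infty$. The rows of $\gamma a$ are orthogonal, with squared lengths $prN$ and $qsN$. For large $m$ we have $rq\ge ps$ and $pr\ge qs$. Thus $a\in A_1$ and $\gamma a\in A_1\mathrm O_2(\mathbb R)$, so $\gamma\in\mathfrak S\mathfrak S^{-1}$. We compute
$$\rho(\gamma)=\begin{pmatrix}m^2+\frac3{m+1}&-m^2-\frac1m\\[2pt] m^2-\frac1{m+3}&-m^2+\frac3{m+2}\end{pmatrix}.$$
So $D=m+3$ and $\mathrm H(\rho(\gamma))>m^3$. A bound of the form $\max(CND^e,D)$ therefore requires $e\ge5=n^2+1$.

## References

[Bo] A. Borel, *Introduction aux groupes arithmétiques*, Hermann, Paris, 1969.

[BT] A. Borel and J. Tits, Groupes réductifs, *Publ. Math. IHÉS* 27 (1965), 55–150.

[Ca] I. Calderón, *S*-integral quadratic forms and homogeneous dynamics, arXiv:2202.10257.

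[HP] P. Habegger and J. Pila, Some unlikely intersections beyond André–Oort, *Compositio Math.* 148 (2012), 1–27.

[Mo] G. D. Mostow, Self-adjoint groups, *Ann. of Math.* 62 (1955), 44–55.

[O] M. Orr, Height bounds and the Siegel property, *Algebra & Number Theory* 12 (2018), 455–478; corrected version arXiv:1609.01315.

[OS] M. Orr and C. Schnell, Correction to the article Height bounds and the Siegel property, *Algebra & Number Theory* 17 (2023), 1231–1237.

[RY] R. Richard and A. Yafaev, Height functions on Hecke orbits and the generalised André–Pink–Zannier conjecture, arXiv:2109.13718.

[Si] C. L. Siegel, Einheiten quadratischer Formen, *Abh. Math. Sem. Hansischen Univ.* 13 (1940), 209–239.
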